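\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\env}{\mathcal{E}}
\newcommand{\sib}{\mathcal{N}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{The number of clusters formed by sticky Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A Howitt--Warren flow is a space-time random environment in which particles move as sticky Brownian motions. We study the number $K_n$ of distinct positions occupied at a fixed time by $n$ particles released from one point. For general flows, earlier results give a criterion for $K_n\to\infty$ and the bound $K_n=o(n)$. We show that $\log K_n=O(\sqrt{\log n})$ almost surely for every flow, and we find the order of $\log K_n$ under a mild regularity condition. When both edges of a cluster of $n$ particles have speed $n^{\alpha+o(1)}$, $\alpha>0$, we prove that $\log K_n\sim 2\sqrt{c_*\alpha\log n}$ with a universal constant $c_*$. This also determines the decay of the ranked atoms of the flow.
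\end{abstract}

\section{Introduction and main result}

Sticky Brownian motions are particles on the line which move independently while apart and spend a positive amount of time together after they meet. Consistent families of such motions were constructed by Le Jan and Raimond \cite{LRsticky} and, in general, by Howitt and Warren \cite{HW}. They arise as limits of random walks in space-time random environment \cite{HW,SSS} and of particles in random velocity fields \cite{WarSticky}. A family is specified by a drift, which we may take to be zero, and by a finite measure $\nu$ on $[0,1]$, which governs the proportions in which clusters split. We release the particles from the origin at time $0$, fix $t>0$, and ask for the number $K_n$ of distinct positions of the first $n$ particles at time $t$.

This is an occupancy problem with random frequencies. Given an environment $\env$, the particles are independent Markov processes with transition kernels $Q_{s,u}(x,\dd y)$, which form the Howitt--Warren flow \cite{LR,SSS}. Schertzer, Sun and Swart \cite[Theorem 2.8]{SSS} proved that $Q_{0,t}(0,\cdot)$ is a.s.\ purely atomic. Let $P_1\geq P_2\geq\dots$ be the masses of its atoms, and put
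$$R(n):=\sum_{i}\min(1,nP_i).$$
Karlin's strong law \cite{Karlin,GHP}, applied conditionally, and an elementary estimate give
\begin{equation}\label{karlin}
K_n\sim\EE(K_n\,|\,\env)\ \ \text{a.s.},\qquad (1-e^{-1})R(n)\leq \EE(K_n\,|\,\env)\leq R(n).
\end{equation}
The problem is therefore to count the small atoms of the flow.

The outward speeds of the two edges of a cluster of $n$ particles are
$$\beta_+(n):=2\int\sum_{k=0}^{n-2}(1-q)^k\,\nu(\dd q),\qquad \beta_-(n):=2\int\sum_{k=0}^{n-2}q^k\,\nu(\dd q).$$
Put $\Phi:=\beta_++\beta_-$. By \cite[Theorem 2.7]{SSS}, the support of $Q_{0,t}(0,\cdot)$ is finite if $\Phi$ is bounded, and contains a half-line otherwise. We assume from now on that $\Phi$ is unbounded. The two theorems just quoted then say that $K_n\to\infty$ and $K_n=o(n)$.

More is known in the exactly solvable case where $\nu$ is a multiple of Lebesgue measure. The equilibrium on the circle is then a Dirichlet process \cite{LRsticky}, which has order $\log n$ clusters. On the line, exact formulas have been used to study the extreme particles \cite{BR} and the sizes of atoms \cite{BW}. To our knowledge, the growth of $K_n$ has not been determined for any other flow with unbounded $\Phi$, and no general bound better than $o(n)$ is available.

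Our answer involves the sequences
$$N_j:=\max\{n\geq1:\Phi(n)\leq 2^j\},\qquad \kappa(n):=\max\{k\geq0: N_1\cdots N_k\leq n\},$$
and a constant which does not depend on $\nu$. To define the constant, take independent standard Brownian motions $B_k^\pm$, $k\geq0$. Let $U_0^\pm:=B_0^\pm$ and, recursively,
\begin{equation}\label{system}
\begin{aligned}
\Lambda_k&:=1+U_k^++U_k^-,\qquad \tau_k:=\inf\{s:\Lambda_k(s)=0\},\\
U_{k+1}^\pm(s)&:=B_{k+1}^\pm(s)+\max_{v\leq s\wedge\tau_{k}}\big(U_{k}^\pm(v)-B_{k+1}^\pm(v)\big).
\end{aligned}
\end{equation}
Thus $[-U_k^-,1+U_k^+)$ are nested intervals, each of which pushes the next one outwards until it collapses. Put $L_k(s):=\Lambda_k(s\wedge\tau_k)$, $\ell_k(s):=\EE L_k(s)$, and
$$\psi_M(x):=\frac{\log\sum_{k\geq0}e^{-xk}\ell_k(M^2)}{\log M},\quad \psi:=\liminf_{M\to\infty}\psi_M,\quad c_*:=\int_0^\infty\psi(x)\,\dd x .$$

\begin{thm}\label{main}
We have $0<c_*<\infty$. There are absolute constants $c,C>0$ such that, for every $t>0$ and every $\nu$ with unbounded $\Phi$, the following hold almost surely.
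\begin{enumerate}
\item[\rm (i)] $c\,\kappa(n)\leq\log K_n\leq C\sqrt{\log n}$ for all large $n$.
\item[\rm (ii)] If $\Phi(n^2)\leq\Phi(n)^A$ for some $A$ and all large $n$, then $\log K_n\asymp\kappa(n)$.
\item[\rm (iii)] If, for some $\alpha\in(0,1]$,
\begin{equation}\label{power}
\beta_+(n)=n^{\alpha+o(1)}\quad\text{and}\quad\beta_-(n)=n^{\alpha+o(1)},
\end{equation}
then, as $n,i\to\infty$,
$$\log K_n\sim2\sqrt{c_*\alpha\log n},\qquad \log\frac1{P_i}\sim\frac{\log^2 i}{4c_*\alpha}.$$
\end{enumerate}
\end{thm}

Computing $\beta_\pm$ for the standard families gives the following cases.

\begin{cor}\label{cases}
Almost surely:
\begin{enumerate}
\item[\rm (a)] For the erosion flows {\rm\cite{HWer}}, where $\nu=a\delta_0+b\delta_1$ with $a,b>0$, we have $\log K_n\sim2\sqrt{c_*\log n}$.
\item[\rm (b)] If $\nu$ is a multiple of the ${\rm beta}(a,b)$ law and $\min(a,b)<1$, then $\log K_n\asymp\sqrt{\log n}$. If moreover $a=b$, then $\log K_n\sim2\sqrt{c_*(1-a)\log n}$.
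\item[\rm (c)] If $\nu$ is a multiple of the ${\rm beta}(a,b)$ law and $\min(a,b)=1$, then $\log K_n\asymp\log\log n$.
\end{enumerate}
\end{cor}

In the solvable case $\Phi(n)\asymp\log n$, which suggests that the number of clusters is roughly $\Phi(n)$. Under \eqref{power} this guess would give $n^\alpha$, whereas by the theorem $K_n$ never grows like a power of $n$. The informal reason is that a cluster splits about once on each spatial scale $2^{-j}$, and the fragment has relative mass about $1/N_j$. Under \eqref{power}, $\log N_j$ is asymptotically linear in $j$. Counting atoms then resembles counting partitions of an integer into distinct parts, and the answer has the Hardy--Ramanujan form.

The passage between $K_n$ and the counting function of the frequencies is Karlin's method, which was used conditionally on random frequencies in \cite{GIM}, among others. Our upper bounds use fractional moments, as is common for directed polymers \cite{CV}, and our lower bounds use embedded branching processes. Both are made sharp by Theorem \ref{profile}, which shows that on small scales the level sets of the kernel are described by \eqref{system}. Without collapses, this system of reflections appears in \cite{WarDyson}. Iterated reflections also describe the balls of the Brownian web distance of Vet\H o and Vir\'ag \cite{VV}, and $k$ may be thought of as that distance. The proofs do not use this interpretation.

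\section{Small-scale theory for sticky flows}

\subsection{Preliminaries}

The letters $c,C$ denote positive constants which may change from line to line. They are absolute unless parameters are shown as subscripts. We use three facts.

\medskip\noindent
(F1) The kernels can be realized as conditional laws of the paths of a Brownian web \cite[Section 3]{SSS}. In this version they are jointly measurable and satisfy the Chapman--Kolmogorov equation identically. They are independent over disjoint time intervals and invariant in law under shifts of space and time. The function $x\mapsto Q_{s,u}(x,(a,\infty))$ is nondecreasing. A \emph{particle} is a path sampled from these kernels, and different particles are sampled independently given $\env$.

\medskip\noindent
(F2) Finitely many particles form the unique solution of the following martingale problem \cite{HW}, \cite[Definition 2.2]{SSS}. They are continuous square-integrable semimartingales with $\dd\langle X_i,X_j\rangle=1_{\{X_i=X_j\}}\dd s$, and the maximum $Y$ of any subfamily satisfies
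\begin{equation}\label{mp}
Y(s)=Y(0)+B^Y(s)+\int_0^s\beta_+(g(v))\,\dd v,
\end{equation}
where $B^Y$ is a martingale and $g$ is the number of members of the subfamily located at $Y$. Minima satisfy the same equation with $-\beta_-$ in place of $\beta_+$.

By Tanaka's formula, each $B^Y$ is a Brownian motion, and $\dd\langle B^Y,B^{Y'}\rangle=1_{\{Y=Y'\}}\dd s$ for any two maxima or minima. Uniqueness has two further consequences. Measuring space in units $\eta$ and time in units $\eta^2$ replaces $\nu$ by $\eta\nu$. Groups of particles evolve independently until two different groups meet; we call this \emph{locality}.

\medskip\noindent
(F3) Let $\hat Q$ be the flow whose measure is the image of $\nu$ under $q\mapsto1-q$. It has the same $\Phi$. For each $s>0$, the fields
$$Q_{0,s}(x,(a,\infty))\quad\text{and}\quad \hat Q_{0,s}(a,(-\infty,x]),\qquad x,a\in\mathbb R,$$
have the same finite-dimensional distributions; see \cite[Section 1.3]{Yu}. Indeed, for the approximating random walks this holds because forward and dual paths do not cross. The mixed moments of both fields are orthant probabilities for finitely many walks, and these converge \cite{HW,SSS}.

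\medskip
Note also that $\beta_\pm(n)$ is nondecreasing and $\beta_\pm(n)/(n-1)$ is nonincreasing.

\begin{lemma}\label{spread}
Let $n\geq2$ and $k\geq1$ be integers. Release at most $n^k$ particles from one point, and let $V$ be their largest absolute displacement up to time $\tau$. Then
$$\|V\|_p\leq Cpk\,(\sqrt\tau+\tau\Phi(n)),\qquad p\geq1 .$$
\end{lemma}
\begin{proof}
Let $Y_j$ be the maximum of the first $n^j$ particles, and $g_j$ its multiplicity. Applying \eqref{mp} from the most recent time at which $Y_j=Y_{j-1}$, we get
$$\sup_{[0,\tau]}Y_j\leq\sup_{[0,\tau]}Y_{j-1}+2\sup_{[0,\tau]}|B^{Y_j}|+\int_0^\tau\beta_+(g_j)1_{\{Y_j>Y_{j-1}\}}\dd s .$$
At a fixed time, exchangeability gives $\PP\{Y_j>Y_{j-1}\,|\,g_j\}\leq e^{-g_j/n}$. Since $\beta_+(g)\leq(1+2g/n)\beta_+(n)$, the integrand has $L^p$ norm at most $Cp\,\Phi(n)$. Sum over $j\leq k$, note that $Y_0$ is a Brownian motion, and treat the minimum likewise.
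\end{proof}

\begin{lemma}\label{limsys}
For $k\geq0$ and $M\geq3$,
$$1\leq\ell_k(M^2)\leq C(k+1)M,\qquad \PP\{\tau_k>M^2\}\leq C\,\ell_k(M^2)\frac{\log M}{M}.$$
In particular, $\psi$ is a nonincreasing function with values in $[0,1]$.
\end{lemma}
\begin{proof}
The process $\Lambda_k-B_k^+-B_k^-$ is nondecreasing, so $L_k$ is a nonnegative submartingale starting at $1$. Also $\sup U_k^\pm\leq2\sum_{j\leq k}\sup|B_j^\pm|$, with suprema over $[0,M^2]$. This proves the bounds on $\ell_k$.

Put $a=M/\log M$. By Doob's inequality, $L_k$ reaches $a$ by time $M^2$ with probability at most $\ell_k(M^2)/a$. If it does not, and $\tau_k>M^2$, then the increment of $B_k^++B_k^-$ exceeds $-a$ on each of $\lfloor\log^2M\rfloor$ disjoint intervals of length $a^2$. This has probability at most $C/M$.
\end{proof}

\subsection{Fractional moments for arbitrary $\nu$}

Fix $\theta\in(0,1)$ and put $\mu_s:=Q_{0,s}(0,\cdot)$. For a function $f\geq0$ define
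$$F_s(f):=\int_{\mathbb R}\EE\Big(\int f(x-y)\,\mu_s(\dd x)\Big)^\theta\dd y .$$
This functional is monotone, subadditive, shift invariant and homogeneous of degree $\theta$. It does not change if $f$ is modified on a Lebesgue null set. When $f$ is random, $F_s(f)$ means this deterministic functional evaluated at $f$. Put
$$H(\eta,s):=F_s(1_{[0,\eta)}),\qquad H(\eta):=\sup_{s\leq t}H(\eta,s),\qquad \bar H(\eta):=H(\eta)/\eta .$$
Then $H$ is nondecreasing and subadditive, $H(0)=0$, and $\bar H\geq1$. Moreover $\bar H(\eta')\leq2\bar H(\eta)$ for $\eta'\geq\eta$. Short intervals separate any finite set of atoms, so Fatou's lemma gives
\begin{equation}\label{fatou}
\EE\sum_iP_i^\theta\leq\liminf_{\eta\to0}\bar H(\eta).
\end{equation}

Let $f$ be the distribution function of a finite signed measure of total mass zero. Write $S_{u,v}f$ for the distribution function of the image of this measure under $\hat Q_{u,v}$. In particular,
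\begin{equation}\label{Sind}
\begin{aligned}
S_{u,v}1_{[a,b)}(x)&=\hat Q_{u,v}(a,(-\infty,x])-\hat Q_{u,v}(b,(-\infty,x])\\
&=\hat Q_{u,v}(b,(x,\infty))-\hat Q_{u,v}(a,(x,\infty)).
\end{aligned}
\end{equation}
These operators are linear, and $S_{v,w}S_{u,v}=S_{u,w}$. By the monotonicity in (F1), $S_{u,v}f(x)$ is an average of values and one-sided limits of $f$. Hence, for a constant $z\geq0$, the inequality $f\leq z+f'$ implies $S_{u,v}f\leq z+S_{u,v}f'$. From (F1) and (F3),
\begin{equation}\label{CK}
H(\eta,s+\tau)=\EE F_s(S_{0,\tau}1_{[0,\eta)}).
\end{equation}

We also need the classical inequality
\begin{equation}\label{hardy}
\Big(\int_0^\infty\varphi(u)\,\dd u\Big)^\theta\leq\int_0^\infty\varphi(u)^\theta\,\dd(u^\theta)
\end{equation}
for nonincreasing $\varphi\geq0$. It follows by differentiating $(\int_0^u\varphi)^\theta$ and using $\int_0^u\varphi\geq u\varphi(u)$.

\begin{lemma}\label{onestep}
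For $\eta>0$ and every integer $n\geq2$,
\begin{equation}\label{short}
H(\eta,s)\leq\eta+C(\sqrt s+s\Phi(n))\Big(1+\frac1{\theta\log n}\Big).
\end{equation}
If $\tau>0$, $v:=\sqrt\tau\,\Phi(n)\leq1$ and $\theta\log n\geq x>0$, then there is a random variable $D\geq0$ such that
\begin{gather*}
H(\eta)\leq\max\{\eta+C_x\sqrt\tau,\ \EE H(D)\},\\
\EE D\leq\eta+C_x\sqrt\tau\,(v+n^{-\theta}),\qquad \EE D^2\leq2\eta^2+C_x\tau,\\
\PP\{D>0\}\leq2\eta/\sqrt\tau+2v+(2/n)^\theta .
\end{gather*}
\end{lemma}
\begin{proof}
Let $\sib$ be independent of everything else and have the Sibuya law \cite{Sib}, defined by $\EE(1-p)^{\sib}=1-p^\theta$. Then $\PP\{\sib>y\}=\prod_{i\leq y}(1-\theta/i)\leq y^{-\theta}$. For independent copies $W_i$ of a variable $W\geq0$, inequality \eqref{hardy} yields
\begin{equation}\label{sibuya}
(\EE W)^\theta\leq\int_0^\infty\PP\{W>u\}^\theta\,\dd(u^\theta)=\EE\max_{i\leq\sib}W_i^\theta .
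\end{equation}

In a copy of $\hat Q$ independent of $Q$, release $\sib$ particles $X_i$ from $0$ and $\sib$ particles $X_i'$ from $\eta$. Let $D_u$ be the diameter of the whole group at time $u$. By \eqref{Sind},
$$S_{0,u}1_{[0,\eta)}(z)\leq\PP\{X_1(u)\leq z<X_1'(u)\,|\,\hat Q\}.$$
Apply \eqref{sibuya}, given both flows, to $W_i=\mu_s(y+[X_i(u),X_i'(u)))$, where a reversed interval is empty. All these intervals lie in one interval of length $D_u$. Integrating over $y$ and using \eqref{CK}, we obtain
\begin{equation}\label{diam}
H(\eta,s+u)\leq\EE H(D_u,s).
\end{equation}
In particular $H(\eta,u)\leq\EE D_u$. Now \eqref{short} follows from Lemma \ref{spread} and $\EE\log\sib\leq1/\theta$.

Condition on a value of $\sib$ with $2\sib\leq n$. Then $D_u$ has drift in $[0,\Phi(n)]$, and $\dd\langle D\rangle_u=2\cdot1_{\{D_u>0\}}\dd u$. Put $f(y)=1-e^{-y/\sqrt\tau}$. For $u\leq\tau$ we have $\EE D_u\leq\eta+v\sqrt\tau$, whence $\EE f(D_u)\leq\eta/\sqrt\tau+v$. It\^o's formula for $f(D_u)$ gives
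$$\frac1\tau\int_0^\tau\EE\big[e^{-D_u/\sqrt\tau};D_u>0\big]\dd u\leq\eta/\sqrt\tau+v .$$
Add the last two bounds and remove the conditioning. We find a deterministic $u\in(0,\tau]$ for which $D:=D_u$ satisfies the stated bound on $\PP\{D>0\}$.

The event $n^k<2\sib\leq n^{k+1}$, $k\geq1$, has probability at most $2n^{-\theta k}$. Given this event, $\|(D-\eta)^+\|_2\leq C(k+1)\sqrt\tau$ by Lemma \ref{spread}. Summing over $k$ proves both moment bounds. Finally, bound $H(\eta,s)$ by \eqref{short} for $s\leq u$ and by \eqref{diam} for $s>u$.
\end{proof}

\begin{thm}\label{moment}
Let $n(y):=\max\{n\geq1:\Phi(n)\leq y^{-1/2}\}$. For $0<\delta\leq1$,
\begin{equation}\label{tail}
\EE\sum_iP_i^\theta\leq C\bar H(\delta)\exp\Big(C\int_0^\delta n(y)^{-\theta}\,\frac{\dd y}y\Big).
\end{equation}
Consequently,
\begin{equation}\label{general}
\EE\sum_iP_i^\theta\leq C_t\exp\Big(C\sum_{j\geq0}N_j^{-\theta}\Big).
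\end{equation}
\end{thm}
\begin{proof}
With a large absolute constant $C_1$, define on $(0,\delta]$
$$\lambda(\eta):=\min\big\{1,\,C_1(\sqrt\eta+n(\eta)^{-\theta}+\eta/\delta)\big\},\qquad G(\eta):=\eta\exp\int_\eta^\delta\lambda(y)\frac{\dd y}y .$$
Since $\lambda$ is nondecreasing,
\begin{equation}\label{tangent}
G(y)\leq G(\eta)(y/\eta)^{1-\lambda(\eta)},\qquad y,\eta\in(0,\delta].
\end{equation}
If $\lambda(\eta)<1$, then Lemma \ref{onestep} applies with $\tau=64\eta^2$, $n=n(\eta)$ and $x=1$. It gives
$$H(\eta)\leq\max\{C_2\eta,\EE H(D)\},\qquad \PP\{D>0\}\leq\tfrac12,$$
$$\EE D\leq\eta\,(1+C\lambda(\eta)/C_1),\qquad \EE D^2\leq C\eta^2,$$
where $C$ and $C_2\geq1$ do not depend on $C_1$.

Put $b=C_2\bar H(\delta)$ and $\Delta=\sup_{(0,\delta]}(H-bG)^+$, which is finite by \eqref{short}. Suppose that $H(\eta)>bG(\eta)$. Then $\lambda:=\lambda(\eta)<1$, since otherwise $G(\eta)=\delta$. Also $H(\eta)>C_2\eta$, so $H(\eta)\leq\EE H(D)$. By \eqref{tangent} and H\"older's inequality,
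$$\EE[G(D);0<D\leq\delta]\leq G(\eta)(\EE D/\eta)^{1-\lambda}2^{-\lambda}\leq G(\eta)(1-\lambda/2+C\lambda/C_1).$$
Furthermore,
$$\EE[H(D);D>\delta]\leq2H(\delta)\,\EE D^2/\delta^2\leq bG(\eta)\,C\lambda/C_1 .$$
For large $C_1$ these bounds imply $H(\eta)\leq bG(\eta)+\Delta/2$. Hence $\Delta=0$, and \eqref{tail} follows from \eqref{fatou}.

Write $\Sigma=\sum_{j\geq0}N_j^{-\theta}$. For $\delta=1$, the integral in \eqref{tail} is at most $\Sigma\log4$. Take $n=\lceil e^{1/\theta}\rceil$. Every $j$ with $2^j<\Phi(n)$ has $N_j^{-\theta}\geq1/e$, so $\Phi(n)\leq2^{e\Sigma}$. By \eqref{short}, $H(1)\leq C_t2^{e\Sigma}$, which proves \eqref{general}.
\end{proof}

\subsection{Branching schemes for arbitrary $\nu$}

Call a set \emph{$d$-separated} if its points are at mutual distances at least $d$. A \emph{step} with parameters $(\tau,n,d,d')$, where $d'\leq d/2$, acts on a finite $d$-separated set as follows. From each point we release $n$ particles and run them for time $\tau$. If one of them gets to distance $d/4$ from its starting point, that point has no children. Otherwise its children form a largest $d'$-separated subset of the $n$ final positions.

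The set of all children is $d'$-separated. By (F1) and locality, the numbers of children of different points are, given the past, independent and identically distributed. They are bounded by $d/d'$.

A \emph{scheme} is a succession of steps with deterministic parameters. It starts from a subset of the positions, at a fixed time, of $n_0$ particles released from the origin at time $0$. Between steps we may discard points by a rule depending on the past. The \emph{cost} of a scheme is the product of $n_0$ and the numbers $n$ of all its steps.

\begin{lemma}\label{scheme}
{\rm (a)} Start with $z$ points, and apply steps in which the numbers of children are at most $B$ and have positive means $m_1,m_2,\dots$. Let $Z_j$ be the number of points after $j$ steps. Then
$$\PP\{Z_j<zm_1\cdots m_j/2\ \text{ for some }j\}\leq\frac{4B}z\sum_{j\geq1}\frac1{m_1\cdots m_j}.$$
{\rm (b)} Consider a sequence of schemes, the $i$th of which has cost $n^{(i)}$ and ends at time $t$ with $Z^{(i)}$ points. If an event $E$ and numbers $z_i>0$ satisfy $\sum_i\PP(E\cap\{Z^{(i)}<z_i\})<\infty$, then $\liminf_iR(n^{(i)})/z_i>0$ with probability at least $\PP(E)$.
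\end{lemma}
\begin{proof}
The $j$th increment of the martingale $Z_j/(zm_1\cdots m_j)$ has variance at most $B/(zm_1\cdots m_j)$. Doob's inequality gives (a).

For (b), let all the discarded particles reproduce as well. This yields $n^{(i)}$ final positions, each with conditional law $\mu_t$ given $\env$. An atom of mass $p$ is among them with conditional probability at most $\min(1,n^{(i)}p)$. Therefore
$$R(n^{(i)})\geq\EE(Z^{(i)}\,|\,\env)\geq z_i\big[\PP(E\,|\,\env)-\PP(E\cap\{Z^{(i)}<z_i\}\,|\,\env)\big].$$
The last conditional probability tends to $0$ a.s., and $\PP(E\,|\,\env)>0$ a.s.\ on $E$.
\end{proof}

\begin{lemma}\label{crude}
There are absolute constants $a>1$, $\gamma\geq8$ and $q\in\NN$ with the following property. Put $\delta_j=2^{-qj}$. For every $\eps_0>0$ there is a scheme with generations $j\geq j_0$ such that
\begin{itemize}
\item generation $j$ is a $\gamma\delta_j$-separated set of $Z_j$ points at time $t-\delta_j^2$;
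\item the step from $j$ to $j+1$ uses $n=N_{qj}$;
\item the event $E:=\{Z_j\geq a^{j-j_0}\text{ for all }j\geq j_0\}$ has probability at least $1-\eps_0$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\delta=\delta_j$ and $n=N_{qj}$. For large $j$ we have $1/2\leq\delta\Phi(n)\leq1$, because $\Phi(n+1)\leq2\Phi(n)$ for $n\geq2$. The duration $\tau$ of the step lies in $[\delta^2/2,\delta^2]$. Let $D_u$ be the diameter of $n$ particles released from one point. By (F2),
$$\EE D_\tau\geq\Phi(n)\int_0^\tau\PP\{D_u=0\}\dd u,\qquad \EE D_\tau^2\geq2\int_0^\tau\PP\{D_u>0\}\dd u .$$
One of the two integrals is at least $\delta^2/4$, so $\|D_\tau\|_2\geq\delta/8$. Lemma \ref{spread} gives $\|V\|_4\leq C\delta$ for the largest displacement. By the Paley--Zygmund inequality, $\PP\{D_\tau\geq c_0\delta\}\geq c_0$ for some absolute $c_0>0$, whatever the value of $q$.

Choose $\gamma\geq8$ with $\PP\{V\geq\gamma\delta/4\}\leq c_0/4$, and then $q$ with $\gamma2^{-q}\leq c_0$. On $\{V<\gamma\delta/4\}$ there is at least one child, and there are at least two if also $D_\tau\geq c_0\delta$. The mean number of children is thus at least $a:=1+c_0/2$.

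Since $K_n\to\infty$ and paths are continuous, we can make $Z_{j_0}$ exceed any given number with probability close to one, by choosing first $n_0$ and then $j_0$ large. Now apply Lemma \ref{scheme}(a).
\end{proof}

A scheme which has reached an $8\delta$-separated set at a time in $[t-2\delta^2,t)$ can be \emph{closed} by one more step, which has $n=1$ and ends at time $t$. By Doob's inequality, the mean number of children in this step is at least $1/2$.

\subsection{The case of power growth}

Assume \eqref{power} throughout this subsection. To a small scale $\eta$ we attach the large number
$$\omega:=\eta^{-1/\alpha}.$$
In Lemma \ref{cloud} and Theorem \ref{profile}, space is measured in units $\eta$ and time in units $\eta^2$. The rescaled speeds of both $Q$ and $\hat Q$ then satisfy, as $\eta\to0$,
\begin{equation}\label{gap}
\beta_\pm(\lceil\omega^w\rceil)\to0\quad(0<w<1),\qquad \beta_\pm(\lceil\omega^w\rceil)\to\infty\quad(w>1).
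\end{equation}
Lemma \ref{spread} will always be used with $n=\lceil\omega^{1/2}\rceil$.

Fix integers $0\leq k_0\leq m$ and take points $b_{k_0}\leq\dots\leq b_m$. These may depend on $\eta$, provided they converge as $\eta\to0$. Release an infinite sequence of particles from each $b_j$. For nonintegral $u\in(k_0,m+1)$, the \emph{$u$-cloud} consists of the first $\lfloor\omega^{u-j}\rfloor$ particles of each source $j<u$. Let $Y^u$ be its maximum, so that $Y^u(0)=b_{\lfloor u\rfloor}$.

\begin{lemma}\label{cloud}
For $\xi\in(0,1)$ and $h>0$, the process $(Y^{k+\xi})_{k_0\leq k\leq m}$ converges in law on $[0,h]$ as $\eta\to0$. The limit is driven by independent Brownian motions. Its first coordinate is free, and each later coordinate is reflected upwards off the preceding one.
\end{lemma}
\begin{proof}
Let $g^u$ be the multiplicity of $Y^u$. We first show that
\begin{align}
\EE\int_0^h\beta_+(g^u)1_{\{Y^u>Y^v\}}\dd s&\to0\qquad\text{if }0<u-v<1,\label{near}\\
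\EE\int_0^h1_{\{Y^u=Y^v\}}\dd s&\to0\qquad\text{if }u-v>1.\label{far}
\end{align}

For \eqref{near}, choose $w\in(u-v,1)$. The contribution of $\{g^u\leq\omega^w\}$ vanishes by \eqref{gap}. If $g^u>\omega^w$, some source $j$ has more than $\omega^w/(m+1)$ particles at $Y^u$. For large $\omega$ this forces $u-j\geq w$, hence $j<v$. A fraction at least $\omega^{v-u}/2$ of this source's particles in the $u$-cloud then belong to the $v$-cloud. By exchangeability within each source,
$$\PP\{g^u>\omega^w,\,Y^u>Y^v\}\leq(m+1)\exp\Big(-\frac{\omega^{w+v-u}}{2(m+1)}\Big).$$
As $\beta_+(g^u)$ is bounded by a power of $\omega$, this proves \eqref{near}.

For \eqref{far}, choose $w\in(1,u-v)$. Exchangeability gives
$$\PP\{Y^u=Y^v,\,g^u\leq\omega^w\}\leq2\omega^{w+v-u}\to0 .$$
On the other hand, by \eqref{mp}, Lemma \ref{spread} and \eqref{gap},
$$\int_0^h\PP\{g^u>\omega^w\}\dd s\leq\frac{\EE(Y^u(h)-Y^u(0))}{\beta_+(\lceil\omega^w\rceil)}\to0 .$$

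We now prove by induction on $k$ that the coordinates up to $k$ converge as stated, and that $Y^{k+\xi}-Y^{k+\xi'}\to0$ uniformly in probability for all $\xi,\xi'\in(0,1)$. Choose $0<\xi_{k_0}<\dots<\xi_k=\xi$. By \eqref{far}, the Brownian motions driving $Y^{j+\xi_j}$, $j\leq k$, have vanishing covariations, so they are asymptotically independent. For $j=k_0$ the drift vanishes by \eqref{gap}.

For $j>k_0$ take $\xi'\in(\xi_j,1)$. By \eqref{near}, the drift accumulated by $Y^{j+\xi_j}$ while it is above $Y^{j-1+\xi'}$ vanishes. By Skorokhod's lemma and the Lipschitz continuity of the reflection map, $Y^{j+\xi_j}$ equals, up to $o(1)$, its driving motion reflected off $Y^{j-1+\xi'}$. The induction hypothesis lets us replace this barrier by $Y^{j-1+\xi_{j-1}}$. This gives the asserted limit for $(Y^{j+\xi_j})_{j\leq k}$, and hence for $(Y^{j+\xi})_{j\leq k}$.

Finally, $Y^{k+\xi}$ is monotone in $\xi$, while its limit law does not depend on $\xi$. The differences therefore tend to zero.
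\end{proof}

\begin{thm}\label{profile}
Fix $T>0$ and $m\in\NN$, and let $\zeta:=S_{0,T}1_{[0,1)}$. There are random intervals $J_k^-,J_k^+$, possibly empty, and random functions $\chi_k$, $0\leq k\leq m$, with the following properties as $\eta\to0$.
\begin{enumerate}
\item[\rm (a)] The lengths $|J_k^-|$ and $|J_k^+|$ converge in law to $L_k(T)$.
\item[\rm (b)] With probability tending to one,
$$\omega^{-1/4}\max_{k\leq m}\omega^{-k}1_{J_k^-}\ \leq\ \zeta\ \leq\ \omega^{-m}+\omega^{1/4}\sum_{k\leq m}\omega^{-k}(1_{J_k^+}+\chi_k).$$
\item[\rm (c)] Each $\chi_k$ has the form $S_{\sigma,T}1_J$, where $J$ is an interval whose length is bounded by a deterministic quantity tending to zero. The time $\sigma$ takes finitely many values. For each value $u$, the event $\{\sigma=u\}$, together with $J$ on this event, is independent of the flow after time $u$.
\end{enumerate}
\end{thm}
\begin{proof}
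Fix for the moment a large integer $q$. Put $h=T/q$ and $\eps=1/(16q)$, and choose $\varrho\in(h^{1/3},2h^{1/3})$ with $\varrho<1$. We run the following construction twice, with $\xi=\eps$ to obtain $J_k^-$ and with $\xi=1-\eps$ to obtain $J_k^+$ and $\chi_k$.

At time $0$ the levels $0,\dots,m$ are alive, and each carries the interval $[0,1)$. Suppose that at a multiple of $h$ the levels $k_0,\dots,m$ are alive and carry nested intervals $J_k=[a_k,b_k)$ longer than $\varrho$. Release clouds in $\hat Q$ from the points $b_j$, and let $b_k'$ be the maximum of the $(k+\xi)$-cloud after time $h$. Define $a_k'$ likewise, using minima of clouds released from the points $a_j$. The new intervals $J_k'=[a_k',b_k')$ are nested. Delete the levels with $b_k'-a_k'\leq\varrho$.

If level $k$ is still alive at time $T$, let $J_k^\pm$ be its interval and put $\chi_k=0$. If it is deleted at time $\sigma$ with interval $J$, put $J_k^\pm=\emptyset$ and $\chi_k=S_{\sigma,T}1_J$. This gives (c), with the bound $\varrho$.

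By Lemma \ref{spread} with $p=12$, for small $\eta$ we have
\begin{equation}\label{exit}
\PP\{\text{one of $\lceil\omega^{m+1}\rceil$ particles from a point moves by $\varrho/2$ in time $h$}\}\leq C_mh^2 .
\end{equation}
We also use that the maximum $Y$ of $n$ independent samples from a law $\pi$ satisfies
\begin{equation}\label{order}
\PP\{\pi((Y,\infty))>y\}\leq\frac1{(n+1)y},\qquad \PP\{\pi([Y,\infty))<y\}\leq ny .
\end{equation}
Below, $S$ and $\hat Q$ refer to one time interval of length $h$, and $j,k$ range over the levels alive at its beginning.

\medskip\noindent{\sc Upper bound}. Here $\xi=1-\eps$. By \eqref{order}, with probability tending to one, both $\hat Q(b_j,(b_k',\infty))$ and $\hat Q(a_j,(-\infty,a_k'))$ are at most $\omega^{j-k-1+2\eps}$ for all $j\leq k$. By \eqref{Sind}, the same bound holds for $S1_{J_j}$ outside $J_k'$. Since also $S1_{J_j}\leq1$, for large $\omega$ we get
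$$\sum_j\omega^{-j}S1_{J_j}\leq\omega^{3\eps}\Big(\omega^{-m-1}+\sum_k\omega^{-k}1_{J_k'}\Big).$$
Iterating $q$ times, and carrying the deleted terms along, we obtain
$$\zeta\leq\omega^{3\eps q}\Big(q\,\omega^{-m-1}+\sum_{k\leq m}\omega^{-k}(1_{J_k^+}+\chi_k)\Big).$$
This implies the upper bound in (b).

\medskip\noindent{\sc Lower bound}. Here $\xi=\eps$. Let $z$ be the midpoint of $J_{k_0}$. If $\hat Q(a_j,(z,\infty))>\omega^{-m-1}$, then the event in \eqref{exit}, for particles from $a_j$, has conditional probability at least $1/2$. So outside an event of probability $C_mh^2$, all the quantities $\hat Q(a_j,(z,\infty))$ and $\hat Q(b_j,(-\infty,z))$ are at most $\omega^{-m-1}$.

The maximum $b_k'$ is attained by a particle from some source $j\leq k$. By \eqref{order}, applied to every source, with probability tending to one this $j$ satisfies $\hat Q(b_j,[b_k',\infty))\geq\omega^{j-k-2\eps}$. Then \eqref{Sind} gives $S1_{J_j}\geq\omega^{j-k-3\eps}$ on $[z,b_k')$. The same argument applies on $[a_k',z)$, so
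$$\max_j\omega^{-j}S1_{J_j}\geq\omega^{-3\eps}\max_k\omega^{-k}1_{J_k'} .$$
After $q$ iterations, the lower bound in (b) holds with probability at least $1-C_mTh-o(1)$.

\medskip\noindent{\sc Convergence}. By locality and \eqref{exit}, making the left and right clouds independent at every step changes the law of the endpoints by at most $C_mTh$ in total variation. With independent clouds, Lemma \ref{cloud} applies successively at each step. The endpoints converge in law to those of the system \eqref{system} with $\tau_k$ replaced by $\sigma_k$, the first multiple of $h$ at which the $k$th length is at most $\varrho$. Denote the lengths in this system by $\Lambda_k'$. To make the deletion rule a.s.\ continuous, we choose $\varrho$ not to be an atom of any length at any grid time, for any of the finitely many deterministic patterns of deletion.

Now let $q\to\infty$, keeping the Brownian motions fixed. We claim that a.s.\ $\Lambda_k'\to\Lambda_k$ uniformly on $[0,T]$ and $\sigma_k\wedge T\to\tau_k\wedge T$, both eventually from below. Suppose this holds for the levels below $k$, for each of their two endpoints. Formula \eqref{system} gives the same assertion for the endpoints of level $k$, and so for $\Lambda_k'$. As $\Lambda_k>0$ before $\tau_k$, it follows that $\liminf\sigma_k\wedge T\geq\tau_k\wedge T$. It also follows that level $k$ eventually survives if $\tau_k>T$. If $\tau_k\leq T$, then eventually $\Lambda_k'\leq\Lambda_k\leq\varrho$ at the last grid time before $\tau_k$, because $\Lambda_k$ is H\"older continuous of order $2/5$. Thus $\sigma_k\leq\tau_k$, which proves the claim.

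Hence the final length of level $k$, taken to be zero after deletion, converges a.s.\ to $L_k(T)$. Letting $q=q(\eta)\to\infty$ slowly enough gives (a), (b) and (c) simultaneously.
\end{proof}

We return to the original units and draw one consequence from each side of (b).

\begin{lemma}\label{upstep}
Fix $0<x<A$ and $M\geq3$. For all small $\eta$, and all $\theta$ with $x\leq\theta\log\omega\leq A$,
$$\bar H(\eta)\leq\max\big\{C_{x,M},\ C_A\,M^{\psi_M(x)}(\log M)\,\bar H(M\eta)\big\}.$$
\end{lemma}
\begin{proof}
We first show that much shorter intervals are negligible. Apply Lemma \ref{onestep} to the length $r\eta$, $r<1$, with $\tau=r\eta^2$ and $n=\lceil\omega^{1/2}\rceil$. Since $H(D)\leq(1_{\{D>0\}}+D/\eta)H(\eta)$ and $H(\eta)\geq\eta$, we get
$$H(r\eta)\leq\big(2^\theta e^{-x/2}+C_x\sqrt r+o(1)\big)H(\eta).$$
As $\theta\to0$, the factor is bounded away from $1$ from above for small fixed $r$. The same estimate holds, with the same $\theta$, on all scales below $\eta$. Replacing $r$ by a power of itself, we obtain $r=r(x,A)$ such that
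\begin{equation}\label{small}
2e^{A/4}\sum_{k\geq0}e^{-xk}H(r\eta)\leq H(\eta)/4 .
\end{equation}

For $s\leq M^2\eta^2$, inequality \eqref{short} gives $H(\eta,s)\leq C_{x,M}\eta$. For $M^2\eta^2<s\leq t$, we have $H(\eta,s)=\EE F(\zeta)$, where $F=F_{s-M^2\eta^2}$ and $\zeta=S_{0,M^2\eta^2}1_{[0,\eta)}$.

Let $\eta\,w(u)$ be the diameter of $\{\zeta>u\}$. If $\zeta(y)>u$, then by \eqref{Sind} one of $\lceil1/u\rceil$ particles released from $\eta$ ends to the right of $y$ with conditional probability at least $1/2$. The same holds on the left for particles from $0$. Lemma \ref{spread} therefore gives $\|w(u)\|_2\leq C_M(1+\log(1/u)/\log\omega)$. By \eqref{hardy}, for $m\geq0$,
$$F(\zeta\wedge\omega^{-m})\leq W_mH(\eta),\qquad W_m:=\int_0^{\omega^{-m}}(1+w(u))\,\dd(u^\theta).$$
Minkowski's inequality yields $\|W_m\|_2\leq C_{x,M}(m+1)e^{-xm}$. Fix $m$ with $\EE W_m\leq1/8$.

Apply Theorem \ref{profile} with $T=M^2$. Let $\Omega$ be the event that (b) holds and that all the rescaled lengths $|J_k^+|$ are at most $B$. For a large constant $B$ and small $\eta$, the Cauchy--Schwarz inequality gives $\EE[W_0;\Omega^c]\leq1/8$. By (c) and \eqref{CK}, we have $\EE F(\chi_k)\leq H(r\eta)$ for small $\eta$. In (b), the term $\omega^{-m}$ may be replaced by $\zeta\wedge\omega^{-m}$. Hence
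$$\EE F(\zeta)\leq\frac{H(\eta)}4+e^{A/4}\sum_{k\leq m}e^{-xk}\Big(\EE H\big(\eta(|J_k^+|\wedge B)\big)+H(r\eta)\Big).$$

For $y\geq0$, monotonicity and subadditivity give
$$H(\eta y)\leq H(r\eta)+\big(y/M+\min(1,y/r)\big)H(M\eta).$$
At $y=|J_k^+|\wedge B$, the expectation of the bracket has limit at most $\ell_k(M^2)/M+\PP\{\tau_k>M^2\}$, by (a). Using Lemma \ref{limsys} and \eqref{small}, we conclude that
$$H(\eta,s)\leq\frac{H(\eta)}2+C_A\,M^{\psi_M(x)}\frac{\log M}M\,H(M\eta).$$
Take the supremum over $s$, absorb $H(\eta)/2$, and divide by $\eta$.
\end{proof}

\begin{lemma}\label{lowstep}
Fix $B>0$, let $M$ be large enough in terms of $B$, and put $\Gamma=\log^3M$. For $0\leq k\leq B\log M$ and all small $\eta$, the step with parameters $(M^2\eta^2,\lfloor\omega^{k+1/2}\rfloor,\Gamma M\eta,\Gamma\eta)$ has mean number of children at least $\ell_k(M^2)/(6\Gamma)$.
\end{lemma}
\begin{proof}
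Work in units $\eta$, and put $n=\lfloor\omega^{k+1/2}\rfloor$. Let $U$ be the set of $y$ such that one of the $n$ particles ends in $(y,y+1]$. By shift invariance, (F3) and the lower bound in Theorem \ref{profile},
$$\EE|U|=\EE\int\big(1-(1-\zeta(y))^n\big)\dd y\geq\ell_k(M^2)-o(1).$$
Let $Z$ be the number of children and $V$ the largest displacement. If $V<\Gamma M/4$, every final position is within $\Gamma$ of a child, so $|U|\leq3\Gamma Z$. Otherwise $|U|\leq3V$. Lemma \ref{spread} with $p=\log M$ gives
$$\EE[V;V\geq\Gamma M/4]\leq\Gamma M\Big(\frac{4\|V\|_p}{\Gamma M}\Big)^p\leq\Gamma M\Big(\frac{C_B}{\log M}\Big)^{\log M}\leq\frac1{10}.$$
Since $\ell_k\geq1$, it follows that $3\Gamma\,\EE Z\geq\ell_k(M^2)/2$ for small $\eta$.
\end{proof}

\section{Proof of Theorem \ref{main}}

By \eqref{karlin}, it suffices to prove lower bounds for $R(n)$. For upper bounds we use
\begin{equation}\label{chernoff}
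\EE K_n\leq\EE R(n)\leq n^\theta\,\EE\sum_iP_i^\theta .
\end{equation}

\medskip\noindent{\sc Step 1}. We prove (i). Since $\Phi(n)\leq(n-1)\Phi(2)$, we have $N_j\geq2^j/\Phi(2)$, and so $\sum_jN_j^{-\theta}\leq C_\nu+2/\theta$. In particular, \eqref{general} shows that $\sum_iP_i^\theta<\infty$ a.s.\ for every $\theta>0$. With $\theta=(\log n)^{-1/2}$ we get
$$\EE K_n\leq C_{\nu,t}\exp(C\sqrt{\log n}).$$
Markov's inequality and the Borel--Cantelli lemma along $n=\lceil e^{i^2}\rceil$, together with the monotonicity of $K_n$, give the upper bound.

For the lower bound, close the scheme of Lemma \ref{crude} after generation $j$. For large $j$ its cost is at most $N_1\cdots N_{qj}$. By Lemma \ref{scheme}(a), the probability that $E$ occurs and fewer than $a^{j-j_0}/4$ points remain is summable in $j$. Apply Lemma \ref{scheme}(b), take $j=\lfloor\kappa(n)/q\rfloor$, and let $\eps_0\to0$. We obtain
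$$\liminf_{n\to\infty}\frac{\log R(n)}{\kappa(n)}\geq\frac{\log a}q\quad\text{a.s.}$$

\medskip\noindent{\sc Step 2}. In (ii) we may take $A\geq2$ to be an integer. The assumption gives $N_{Aj}\geq N_j^2$ for large $j$. Hence, for large $k$ and $\theta=1/\log N_k$,
$$\sum_{j\geq0}N_j^{-\theta}\leq k+\sum_{r\geq0}A^{r+1}k\,e^{-2^r}\leq C_Ak .$$
By \eqref{general} and \eqref{chernoff}, $\EE K_{N_1\cdots N_k}\leq C_te^{C_Ak}$. Since $n<N_1\cdots N_{\kappa(n)+1}$, the Borel--Cantelli lemma gives $\log K_n=O(\kappa(n))$ a.s. Together with (i), this proves (ii).

\medskip\noindent{\sc Step 3}. From now on assume \eqref{power}. We show that
\begin{equation}\label{sharpup}
\limsup_{\theta\to0}\ \theta\log\EE\sum_iP_i^\theta\leq\alpha c_* .
\end{equation}
Let $\eta(x):=e^{-\alpha x/\theta}$, the scale on which $\theta\log\omega=x$. Fix $\eps>0$ and $0<x_1<\dots<x_p=A$. By \eqref{short} with $n=2$, we have $H(1)=O(1/\theta)$. Therefore
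$$\theta\log\bar H(\eta(x_1))\leq\alpha x_1+o(1).$$
For each $i<p$, the definition of $\psi$ provides an $M$ for which the factor in Lemma \ref{upstep}, with $x=x_i$, is at most $M^{\psi(x_i)+\eps}$. Apply that lemma repeatedly, from $\eta(x_{i+1})$ until the scale exceeds $\eta(x_i)$. This gives
$$\theta\log\bar H(\eta(x_{i+1}))\leq\theta\log\bar H(\eta(x_i))+\alpha(x_{i+1}-x_i)(\psi(x_i)+\eps)+o(1).$$
For small $y$ we have $n(y)\geq y^{-1/(3\alpha)}$. So the integral in \eqref{tail}, with $\delta=\eta(A)$, is at most $3\alpha e^{-A/3}/\theta$. The left side of \eqref{sharpup} is thus at most
$$\alpha\Big(x_1+\sum_{i<p}(x_{i+1}-x_i)(\psi(x_i)+\eps)+Ce^{-A/3}\Big).$$
As $\psi$ is bounded and monotone, we obtain \eqref{sharpup} by refining the partition and letting first $x_1,\eps\to0$ and then $A\to\infty$.

Let $c>c_*$ be finite, and take $\theta=\sqrt{\alpha c/\log n}$ in \eqref{chernoff}. The Borel--Cantelli argument of Step 1, followed by $c\downarrow c_*$, gives
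\begin{equation}\label{up}
\limsup_{n\to\infty}\frac{\log K_n}{\sqrt{\log n}}\leq2\sqrt{\alpha c_*}\quad\text{a.s.}
\end{equation}
If $c_*=\infty$ there is nothing to prove here.

\medskip\noindent{\sc Step 4}. We prove the matching lower bound. Fix $0<\eps<A$ and a large $M$. Let $k(x)$ be the least maximizer of $k\mapsto e^{-xk}\ell_k(M^2)$; it is nonincreasing in $x$. By Lemma \ref{limsys}, for $x\geq\eps$ we have $k(x)\leq C_\eps\log M$ and
\begin{equation}\label{maxterm}
\log\ell_{k(x)}(M^2)\geq xk(x)+\psi_M(x)\log M-\log(C_\eps\log M).
\end{equation}

For each small $\theta$ we build a scheme in two phases. In the first, follow the scheme of Lemma \ref{crude} up to the first $j$ with $\delta_j\leq e^{-\alpha\eps/\theta}$. Since $\log N_j\sim j(\log2)/\alpha$, the logarithm of the cost so far is at most $\alpha\eps^2/\theta^2$. Put $\eta_i=\delta_j(1-M^{-2})^{1/2}M^{-i}$, and keep a largest $\Gamma\eta_0$-separated subset of generation $j$. This loses a factor depending only on $M$. On $E$, at least $\exp(2c_1\alpha\eps/\theta)$ points remain, where $c_1>0$ is absolute.

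For the second phase, let $x_i=\theta\log\eta_i^{-1/\alpha}$. These numbers form an arithmetic progression which starts at $\eps+O(\theta)$ and has difference $\theta(\log M)/\alpha$. For $i=1,2,\dots$, as long as $x_i\leq A$, perform the step of Lemma \ref{lowstep} with $\eta=\eta_i$ and $k=k(x_i)$. After step $i$ the time is $t-\eta_i^2/(1-M^{-2})$. Finally, close the scheme.

Put
$$b:=\eps^2+\frac1{\log M}\int_\eps^Ax\big(k(x)+\tfrac12\big)\dd x .$$
By convergence of Riemann sums, the logarithm of the total cost is at most $(1+o(1))\alpha b/\theta^2$ as $\theta\to0$. Let $m_i$ be the mean numbers of children in the second phase. By Lemma \ref{lowstep} and \eqref{maxterm},
$$\sum_i\log m_i\geq\frac\alpha\theta\,(b+c_M-o(1)),\qquad c_M:=\int_\eps^A\psi_M(x)\,\dd x-\eps^2-C_{\eps,A}\frac{\log\log M}{\log M}.$$

Each $m_i$ is at least $1/(6\Gamma)$, and there are at most $\alpha A/(\theta\log M)+1$ steps. For large $M$ and small $\theta$, all the products $m_1\cdots m_i$ are therefore at least $\exp(-c_1\alpha\eps/\theta)$. By Lemma \ref{scheme}(a), the probability that $E$ occurs and fewer than $\prod_im_i$ points remain at time $t$ is $O(\theta^{-1}e^{-c_1\alpha\eps/\theta})$. This is summable over integer values of $1/\theta$, so Lemma \ref{scheme}(b) applies.

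Given $n$, choose an integer $1/\theta\sim\sqrt{(\log n)/(\alpha b)}$ for which the cost is at most $n$. If $c_M>0$, then with probability at least $1-\eps_0$,
$$\liminf_{n\to\infty}\frac{\log R(n)}{\sqrt{\log n}}\geq\sqrt\alpha\,\frac{b+c_M}{\sqrt b}\geq2\sqrt{\alpha c_M}.$$
Let $\eps_0\to0$, then $M\to\infty$ using Fatou's lemma, and finally $\eps\to0$ and $A\to\infty$. We arrive at
\begin{equation}\label{low}
\liminf_{n\to\infty}\frac{\log K_n}{\sqrt{\log n}}\geq2\sqrt{\alpha c_*}\quad\text{a.s.}
\end{equation}

\medskip\noindent{\sc Step 5}. Under \eqref{power} we have $\kappa(n)\asymp\sqrt{\log n}$. Comparing (i) with \eqref{up} and \eqref{low} for any one such flow shows that $0<c_*<\infty$. Thus $\log K_n\sim\log R(n)\sim2\sqrt{c_*\alpha\log n}$ a.s.

It remains to treat the atoms. Let $I(y):=\#\{i:P_i\geq e^{-y}\}$. For fixed $\theta\in(0,1)$, an atom with $P_i<n^{-1/(1-\theta)}$ satisfies $nP_i\leq P_i^\theta$. Hence
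$$I(\log n)\leq R(n)\leq I\Big(\frac{\log n}{1-\theta}\Big)+\sum_iP_i^\theta .$$
The last sum is finite by Step 1. Since $\theta$ is arbitrary, $\log I(y)\sim2\sqrt{c_*\alpha y}$ as $y\to\infty$. Inverting this relation gives $\log(1/P_i)\sim(\log^2i)/(4c_*\alpha)$. \qed

\begin{rem}
The results describe $K_n$ on the logarithmic scale, and we have not evaluated $c_*$ in closed form. If $\beta_+$ and $\beta_-$ grow with different exponents, part (ii) gives $\log K_n\asymp\sqrt{\log n}$, but we do not prove that the ratio converges.
\end{rem}

\end{document}
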